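# The unstable roots of Adams methods in dynamics discovery: the Keller–Du conjecture, an exact count, and convergence at every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Du conjectured that the $M$-step Adams–Bashforth method is unstable for the discovery of dynamics for every $M\ge7$. We prove this. We also give an exact formula for the number $\nu$ of roots of the second characteristic polynomial outside the unit disc, for both Adams families. A 2-adic argument shows that no root lies on the unit circle, except for the trapezoidal rule. It follows that every other Adams method converges at its full order when exactly $\nu$ auxiliary values are placed at the final time, and diverges for every other split between initial and final values.

## 1. Setting and results

### 1.1 The problem

Let $x'=f(x)$ on $[0,T]$, and put $h=T/N$, $x_n=x(nh)$ and $f_n=f(x_n)$. Discovery of dynamics means recovering the $f_n$ from the $x_n$. The schemes act componentwise, so we use scalar notation.

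Let $M\ge1$. Put $\varepsilon=0$ for the $M$-step Adams–Bashforth method (AB-$M$) and $\varepsilon=1$ for the $M$-step Adams–Moulton method (AM-$M$). Set
$$p=M+\varepsilon,\qquad d=p-1,\qquad k=M-\varepsilon,$$
$$G(t)=\frac{-t}{(1-t)^{1-\varepsilon}\log(1-t)}=\sum_{j\ge0}c_jt^j,\qquad P(t)=\sum_{j<p}c_jt^j .$$
The method has order $p$, error constant $c_p$, and second characteristic polynomial
$$\sigma(r)=r^dP(1-1/r);$$
see [5, §§III.1–III.2]. Write $m=|c_p|$. With $S$ the forward shift and $L=N-M+d$, the discovery equations for $\hat f_0,\dots,\hat f_L$ are
$$\sigma(S)\hat f_n=\frac{x_{n+M}-x_{n+M-1}}h,\qquad 0\le n\le L-d. \tag{1}$$
They need $d$ auxiliary values. In the *$q$-split scheme*, $0\le q\le d$, the first $d-q$ and the last $q$ values of $\hat f$ are prescribed. The main setting of Keller and Du is $q=0$.

Let $\nu$ be the number of roots of $\sigma$ with $|r|>1$, counted with multiplicity. Let $R$ be the largest modulus of a root.

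### 1.2 Previous results

Keller and Du [6, §4] proved the following for $q=0$.

* AB-$M$ is stable and convergent for $M\le6$. In particular, $\nu=0$ there.
* AM-1, the trapezoidal rule, is marginally stable and converges with order 2.
* AM-$M$ has $\nu\ge1$ for all $M\ge2$.
* AB-$M$ has $\nu\ge1$ for $7\le M\le10$.

They checked the last statement numerically up to $M=20$ and conjectured it for all $M\ge7$. They also observed that $q=d$ is unstable in both families for $M\ge2$.

Du, Gu, Yang and Zhou [3] proved error bounds for neural network approximations in terms of the condition number of the discrete system. Recently, Liu and Gu [8] showed that solutions of (1) differ only in boundary layers. Their results are conditional on the roots of $\sigma$. For AB they assume that all roots lie in the open unit disc, and their two-sided estimate for AM rests on the absence of roots on the unit circle.

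Since $P$ is a section of a power series, the Jentzsch–Szegő equidistribution theorem (see [4]) can be used to obtain $\nu\sim M/3$. It does not give the threshold $M=7$, the exact count, or the absence of roots on the circle. To my knowledge, none of these has been proved before for general $M$.

### 1.3 New results

**Theorem 1.** *For AB-$M$ and every $M\ge1$,*
$$2\lfloor M/7\rfloor\le\nu\le2\lfloor (M-1)/6\rfloor .$$
*The upper bound is attained for all $M\le10^6$. It is not attained for any $M\ge10^7$ with $M\equiv1\pmod 6$.*

A root outside the unit disc gives an exponentially growing homogeneous solution of (1). So for every $M\ge7$, AB-$M$ is not stable, marginally stable or weakly stable in the sense of [6]. This proves the conjecture.

**Theorem 2.** *For AB-$M$ with $M\ge1$ and AM-$M$ with $M\ge2$, there is no $r\ne0$ with $\sigma(r)=\sigma(1/r)=0$. In particular, $\sigma$ has no root on the unit circle.*

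Proposition 7 below gives $\nu$ exactly, for every order $p\ge3$, in terms of one monotone real equation. Its asymptotic form is the first part of the next theorem.

**Theorem 3.** *As $M\to\infty$,*
$$\nu=\varepsilon+2\left\lfloor\frac{2k+1}{12}-\frac1{2\sqrt3\,\pi}\log\frac3{\pi m}+O\Big(\frac{\log^2M}M\Big)\right\rfloor. \tag{2}$$
*For AB-$M$,*
$$\nu=\frac M3-\frac{\log\log M}{\sqrt3\,\pi}+O(1),\qquad R\sim\frac M{2\pi}.$$
*For AM-$M$,*
$$\nu=\frac M3-\frac{\log M+2\log\log M}{\sqrt3\,\pi}+O(1),\qquad R\sim\frac M{\log\log M}.$$

**Theorem 4.** *Consider AB-$M$ with $M\ge1$ or AM-$M$ with $M\ge2$. There are constants $K$, $N_0$ and $\theta\in(0,1)$, depending only on the method, with the following properties.*

*(a) If $q=\nu$ and $N\ge N_0$, the $q$-split scheme has a unique solution. If $x\in C^{p+1}[0,T]$ and the auxiliary values have error at most $\eta$, then*
$$|\hat f_n-f_n|\le K\Big(h^p\|x^{(p+1)}\|_\infty+(\theta^n+\theta^{L-n})\,\eta\Big),\qquad 0\le n\le L .$$

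*(b) If $q\ne\nu$, the scheme diverges even with exact auxiliary values. For $x'=x$, $x(0)=1$ and fixed $T$, there is $c>0$ such that, for all large $N$, every solution satisfies $\max_n|\hat f_n-f_n|\ge c\,h^p\theta^{-N}$.*

Auxiliary values with $\eta=O(h^p)$ can be computed from the states by one-sided differences, as is done at the initial time in [3]. Thus Adams methods of every order can be used for discovery, with no extra data. The constant $K$ is independent of $T$; we claim no uniformity in $M$.

The idea of splitting boundary data according to root location comes from boundary value methods [2]. Theorem 4 follows from Theorem 2 by a standard dichotomy argument. What is new is that its hypothesis always holds and that the correct split is determined.

## 2. The coefficients

Let $H_j=\sum_{i=1}^j1/i$, and put
$$\gamma_j=\int_0^1\prod_{i=1}^j\Big(1-\frac si\Big)ds,\qquad g_j=\gamma_{j-1}-\gamma_j=\frac1j\int_0^1s\prod_{i=1}^{j-1}\Big(1-\frac si\Big)ds. \tag{3}$$
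For AB we have $c_j=\gamma_j$. For AM we have $c_0=1$ and $c_j=-g_j$ for $j\geq1$ [5, §III.1]. We use the tabulated values
$$g_1=\tfrac12,\qquad \gamma_7=\tfrac{5257}{17280},\qquad \gamma_8=\tfrac{1070017}{3628800}.$$
In both families $P(1)>0$; for AM, $P(1)=\gamma_M$. So $\sigma$ has degree $d$. Also $\sigma(0)=(-1)^dc_d\neq0$ and $\sigma(1)=1$.

Inserting $(1-s)^{1/i}\le1-s/i\le e^{-s/i}$ into (3) gives, for $j\ge1$,
$$\frac1{1+H_j}\le\gamma_j\le\frac1{H_j},\qquad \frac1{(H_j+1)(H_j+2)}\le(j+1)g_{j+1}\le\frac1{H_j^2}. \tag{4}$$

It is known that the $\gamma_j$ form a moment sequence [9]; see [1] for the history of these numbers. Indeed, Euler's beta integral and reflection formula give
$$\gamma_j=\int_0^1\xi^j\,d\mu(\xi),\qquad \frac{d\mu}{d\xi}=\int_0^1\frac{\sin\pi s}\pi\,\xi^{-s}(1-\xi)^{s-1}ds>0 .$$
The substitution $s\mapsto1-s$ shows that $\mu$ is invariant under $\xi\mapsto1-\xi$.

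Let $\mathbb E$ denote expectation for the probability measure $m^{-1}\xi^M(1-\xi)^\varepsilon d\mu(\xi)$. Then
$$c_{p+j}=(-1)^\varepsilon m\,\mathbb E[\xi^j],\qquad j\ge0. \tag{5}$$
By (3), $\gamma_{p+1}\ge\frac p{p+1}\gamma_p$ and $g_{p+1}\ge\frac{p-1}{p+1}g_p$. Hence
$$\lambda:=\mathbb E[1-\xi]=1-\frac{c_{p+1}}{c_p}\le\frac{1+\varepsilon}{p+1}. \tag{6}$$

## 3. Proof of Theorem 2

Embed the algebraic numbers in an algebraic closure of $\mathbb Q_2$, with valuation $v$ normalized by $v(2)=1$. All series in this section are summed in a finite extension of $\mathbb Q_2$.

The series $\log z=-\sum_{j\ge1}(1-z)^j/j$ converges for $v(1-z)>0$, and there $\log(zz')=\log z+\log z'$ [7, Ch. IV]. In particular, $\log(-1)=0$. We also use the bound $v(n)\le n/2$ for positive integers $n$.

Define $W(u)=(1-u)G(2u)=\sum_jw_ju^j$.

**Lemma 5.** *We have $w_0=1$ and $v(w_j)\ge j/2$ for all $j$.*

*Proof.* The power series with these two properties form a multiplicative group, which contains $1-2u$. It therefore suffices to show that the group contains
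$$\frac{-\log(1-2u)}{2u(1-u)}=\sum_jb_ju^j,\qquad b_j=\sum_{i=0}^j\frac{2^i}{i+1}.$$
Since $\sum_{i\ge0}2^i/(i+1)=-\frac12\log(-1)=0$, we have $b_j=-\sum_{i>j}2^i/(i+1)$. Each term of this sum has valuation at least $i-(i+1)/2\ge j/2$. ∎

Consequently, $W(u)$ converges and is a unit whenever $v(u)\ge0$. Also, each $2^jc_j=w_0+\dots+w_j$ is a unit. Hence every root $u$ of $P(2u)$ has $v(u)=0$.

Suppose that $\sigma(r)=\sigma(1/r)=0$. Then $r\ne1$, since $\sigma(1)=1$. Also $r\ne-1$, because $P(2)>0$ for AB, while $P(2)=-\sum_{j=2}^M2^jg_j<0$ for AM with $M\ge2$. Put
$$z=1/r,\qquad u=\frac{1-z}2,\qquad u'=\frac{1-1/z}2,\qquad \omega=-z=2u-1 .$$
Then $P(2u)=P(2u')=0$ and $u\ne1$. The numbers $u$, $u'$ and $\omega$ are units, and
$$u'=u/\omega,\qquad 1-u'=(1-u)/z,\qquad v(u-u')=v(1-\omega)<\infty .$$

Comparing coefficients gives the polynomial identity
$$(1-X)P(2X)=\sum_{j<p}w_jX^j-X^p\sum_{j<p}w_j .$$
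Divide by $X^p$, evaluate at $u$ and at $u'$, and subtract. The result is
$$u^{-p}W(u)-u'^{-p}W(u')=\sum_{j>p}w_j\big(u^{j-p}-u'^{\,j-p}\big). \tag{7}$$
By Lemma 5, the right side has valuation at least $(p+1)/2+v(1-\omega)$.

The formal identity $W(X)(1-2X)^{1-\varepsilon}\log(1-2X)=-2X(1-X)$ may be evaluated at $u$ and $u'$, because all the series converge there. It shows that $\log z\ne0$. Using $\log(1/z)=-\log z$, it then gives $W(u')=z^{-2\varepsilon}W(u)$. Since $p-2\varepsilon=k$, the left side of (7) equals $u^{-p}W(u)(1-\omega^k)$. Therefore
$$v\Big(\frac{1-\omega^k}{1-\omega}\Big)\ge\frac{p+1}2. \tag{8}$$

By hypothesis $k\ge1$. Write $k=2^ek'$ with $k'$ odd. Then
$$\frac{1-\omega^k}{1-\omega}=\prod_{i=0}^{e-1}\big(1+\omega^{2^i}\big)\cdot\sum_{i=0}^{k'-1}\omega^{2^ei}.$$
The last sum is a unit, because $\omega\equiv1\pmod2$. Each factor of the product has valuation exactly 1, because $1+\omega=2u$ and $\omega^2=1+4u(u-1)\equiv1\pmod4$. So the left side of (8) equals $v(k)\le k/2\le p/2$, a contradiction.

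Finally, if $r$ is a root on the unit circle, then $1/r=\bar r$ is also a root. So no such root exists. ∎

## 4. An exact formula for $\nu$

We now work over $\mathbb C$. In this section $p\ge3$, so $k\ge1$.

By (5) and analytic continuation,
$$G(t)-P(t)=(-1)^\varepsilon m\,t^p\,\mathbb E\frac1{1-\xi t},\qquad t\notin[1,\infty).$$
Take $t=1-e^{-2ia}$ with $0<a<\pi/2$, and put $y=2\xi-1$. Then
$$t=2\sin a\;e^{i(\pi/2-a)},\qquad G(t)=\frac{\sin a}a\,e^{i(1-2\varepsilon)a},\qquad 1-\xi t=e^{-ia}(\cos a-iy\sin a).$$
Substitution gives
$$P(1-e^{-2ia})=\frac{\sin a}a\,e^{i(1-2\varepsilon)a}\,\big(1-F(a)\big),\qquad F(a)=A(a)e^{i\Phi(a)}, \tag{9}$$
where
$$J(a)=\mathbb E\frac1{\cos a-iy\sin a},$$
$$A(a)=m(2\sin a)^p\frac a{\sin a}|J(a)|,\qquad \Phi(a)=k\Big(\frac\pi2-a\Big)+\arg J(a).$$

**Lemma 6.**

1. *We have $0<\arg J(a)<a$, $\ |J(a)|\ge\cos a$ and $|J(a)-e^{ia}|\le2\lambda\tan a$.*
2. *The function $A$ is strictly increasing on $(0,\pi/3]$, and $A(0+)=0$.*
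3. *On $[\pi/3,\pi/2)$ we have $0<\Phi<2\pi$ if $k\le9$, and $A>1$ if $k\ge10$.*

*Proof.* Let $D=1-(1-y^2)\sin^2a$. It lies in $[\cos^2a,1]$ and is nonincreasing in $a$. By the symmetry of $\mu$,
$$\operatorname{Re}J=\cos a\;\mathbb E\frac1D,$$
$$\operatorname{Im}J=\sin a\;\mathbb E\frac yD=\frac{\sin a}m\int_{1/2}^1\frac yD\,\big(\xi(1-\xi)\big)^\varepsilon\big(\xi^k-(1-\xi)^k\big)\,d\mu .$$
The last integrand is positive. Hence $\operatorname{Im}J$ is positive, increasing in $a$, and at least $\sin a\;\mathbb E[y]$.

(1) Since $|y|<1$ almost surely, $\operatorname{Im}J<\tan a\,\operatorname{Re}J$. Also $\operatorname{Re}J\ge\cos a$. The last bound follows from
$$\Big|\frac1{\cos a-iy\sin a}-e^{ia}\Big|=\frac{2(1-\xi)\sin a}{\sqrt D}\le2(1-\xi)\tan a .$$

(2) Both $\operatorname{Re}J/\cos a$ and $\operatorname{Im}J$ are positive and nondecreasing. So it suffices that $a\sin^{p-1}a\cos a$ be strictly increasing. Its logarithmic derivative exceeds $p\cot a-\tan a$, which is nonnegative because $\tan^2a\le3\le p$. The limit at $0$ is clear.

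(3) If $k\le9$, then $0<\Phi<9\pi/6+\pi/2=2\pi$.

If $k\ge10$, then (6) gives $\lambda\le2/11$, so $\mathbb E[y]=1-2\lambda>1/2$. Hence
$$A(a)\ge m(2\sin a)^p\,a\,\mathbb E[y]>\tfrac12\,3^{p/2}|c_p| .$$
In each family, $3^{p/2}|c_p|$ increases with $p$ in this range, since $|c_{p+1}/c_p|\ge9/11$. At $k=10$, (4) bounds it below by $3^5/4$ for AB and by $3^6/(12\cdot4.1\cdot5.1)$ for AM. Both numbers exceed 2. ∎

Let $a_*$ be the unique solution of $A(a)=1$ in $(0,\pi/3]$ if there is one. Otherwise let $a_*=\pi/3$.

**Proposition 7.** *For every AB or AM method of order $p\ge3$,*
$$\nu=\varepsilon+2\left\lfloor\frac{\Phi(a_*)}{2\pi}\right\rfloor .$$

*Proof.* The number $\nu$ counts the zeros of the real polynomial $P(1-z)$ in $|z|<1$. By Theorem 2, there are none on $|z|=1$. By the argument principle and conjugate symmetry, the argument of (9) changes by $-\pi\nu$ as $a$ runs from $0$ to $\pi/2$.

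Theorem 2 also gives $F\ne1$. By Lemma 6, $F$ avoids $[1,\infty)$ on $(0,a_*]$ and avoids $[0,1]$ on $[a_*,\pi/2)$. Put $\ell=\lfloor\Phi(a_*)/2\pi\rfloor$. With $\operatorname{Arg}$ the principal argument, define
$$\Theta(a)=\begin{cases}\operatorname{Arg}(1-F(a)),&a\le a_*,\\[2pt] \Phi(a)-2\pi\ell-\pi+\operatorname{Arg}(1-1/F(a)),&a\ge a_*.\end{cases}$$
Each expression is a continuous argument of $1-F$ on its interval.

The two expressions agree at $a_*$. Indeed, if $w\notin[0,\infty)$ has argument $\psi\in(0,2\pi)$, then
$$\operatorname{Arg}(1-w)=\psi-\pi+\operatorname{Arg}(1-1/w).$$
This holds because both sides are continuous arguments of $1-w$ on a connected set, and they agree at $w=-1$.

We have $\Theta(0+)=0$. Since $P(2)$ is real and nonzero, (9) shows that $F(a)\to1+i\beta$ as $a\to\pi/2$, with $\beta$ real and nonzero. Now $\Phi-\arg J\to0$ and $0<\arg J<\pi/2$. Hence $\beta>0$ and $\Phi\to\arctan\beta$. Moreover,
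$$\operatorname{Arg}(1-1/F)\to\operatorname{Arg}\frac{i\beta}{1+i\beta}=\frac\pi2-\arctan\beta .$$
Thus $\Theta\to-2\pi\ell-\pi/2$. The remaining factor in (9) contributes $(1-2\varepsilon)\pi/2$. The total change of argument is $-\pi(\varepsilon+2\ell)$. ∎

## 5. Proof of Theorem 1

For $M\le6$ we have $\nu=0$ by [6]. Let $M\ge7$. Here $p=k=M$ and $m=\gamma_M$.

**Lower bound.** Put $b=3\pi/14$. Then
$$2\sin b>1.24,\qquad b\cot b>0.84,\qquad \tan b<0.8,\qquad b/\sin b<1.08 .$$
We have $\gamma_7>0.3$, and $\gamma_{j+1}/\gamma_j\ge7/8>1/1.24$ for $j\ge7$. Using $|J(b)|\ge\cos b$, we obtain
$$A(b)\ge0.84\,\gamma_M\,1.24^M\ge0.84\cdot0.3\cdot1.24^7>1 .$$
Hence $a_*<b$ and $A(a_*)=1$. It follows that $\Phi(a_*)>M(\pi/2-b)=2\pi M/7$. Proposition 7 gives $\nu\ge2\lfloor M/7\rfloor$.

**Upper bound.** By Cauchy–Schwarz for $\mu$, the ratio $\gamma_{j+1}/\gamma_j$ is nondecreasing. So $\lambda\le1-\gamma_8/\gamma_7<0.031$. Together with (6) and Lemma 6(1), this gives
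$$|J(a)-e^{ia}|\le\kappa:=\min\Big\{0.05,\frac{1.6}{M+1}\Big\},\qquad 0<a\le b. \tag{10}$$
By concavity of $\log\sin$,
$$(a-\pi/6)\cot a\le\log(2\sin a)\le\sqrt3\,(a-\pi/6). \tag{11}$$

Let $a_0=\frac{M\pi}{6(M-1)}$. Then $\pi/6<a_0\le7\pi/36<b$ and $M(a_0-\pi/6)=a_0$. By (10) and (11),
$$A(a_0)\le\gamma_7\,e^{\sqrt3a_0}\,\frac{a_0}{\sin a_0}\,(1+\kappa)\le0.305\cdot2.89\cdot1.07\cdot1.05<1 .$$
Hence $a_*>a_0$. Since $\arg J(a_*)<a_*$,
$$\Phi(a_*)<M\pi/2-(M-1)a_0=M\pi/3 .$$
Proposition 7 gives $\nu\le2\lfloor(M-1)/6\rfloor$.

**When the upper bound is attained.** Put $\delta=a_*-\pi/6>0$. Then
$$\Phi(a_*)-\frac{(M-1)\pi}3=\frac\pi2-(M-1)\delta-\big(a_*-\arg J(a_*)\big), \tag{12}$$
where $0<a_*-\arg J(a_*)\le\arcsin\kappa$.

Combine $A(a_*)=1$ with (4), (10), (11) and $\pi/3\le a_*/\sin a_*\le1.08$. This gives
$$\frac1{\sqrt3}\log\frac{H_M}{1.08(1+\kappa)}\le M\delta\le B\tan a_*,\qquad B:=\log\frac{3(1+H_M)}{\pi(1-\kappa)}. \tag{13}$$
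Since $\tan a_*<0.8$, we have $\delta\le0.8B/M$. The mean value theorem gives $\tan a_*\le3^{-1/2}+1.64\,\delta$. These inequalities yield the following upper bounds.

| Range of $M$ | $H_M$ | $\kappa$ | $B$ | $\tan a_*$ | $B\tan a_*+\arcsin\kappa$ |
|---|---|---|---|---|---|
| $7\le M\le10^2$ | 5.19 | 0.05 | 1.83 | 0.8 | 1.52 |
| $10^2\le M\le10^4$ | 9.79 | 0.016 | 2.35 | 0.61 | 1.46 |
| $10^4\le M\le10^6$ | 14.4 | 0.0002 | 2.69 | 0.578 | 1.56 |

Every entry in the last column is less than $\pi/2$. So (12) is positive for $7\le M\le10^6$, and $\nu=2\lfloor(M-1)/6\rfloor$ in that range.

For $M\ge10^7$ we have $H_M>16.69$ and $\kappa<2\cdot10^{-7}$. Then (13) gives $M\delta>1.58$, so $(M-1)\delta>\pi/2$. Thus (12) is negative and $\nu<(M-1)/3$. When $M\equiv1\pmod6$, the upper bound equals $(M-1)/3$, so it is not attained. ∎

## 6. Proof of Theorem 3

**The count.** For large $M$, Lemma 6 and (6) give $A(a_*)=1$ and $J(a_*)=e^{ia_*}+O(1/M)$. Hence
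$$p\log(2\sin a_*)=\log\frac1m-\log\frac{a_*}{\sin a_*}+O(1/M).$$
By (4),
$$\log\frac1m=\begin{cases}\log\log M+O(1)&\text{for AB},\\ \log M+2\log\log M+O(1)&\text{for AM}.\end{cases}$$
So $\delta=a_*-\pi/6=O(M^{-1}\log M)$. Taylor expansion at $\pi/6$ now gives
$$\sqrt3\,p\,\delta=\log\frac3{\pi m}+O\Big(\frac{\log^2M}M\Big).$$
Insert this into $\Phi(a_*)=k\pi/3+\pi/6-(k-1)\delta+O(1/M)$ and apply Proposition 7. This proves (2) and the two expansions of $\nu$.

**The largest root.** Note that $1/R$ is the distance from $1$ to the nearest zero of $P$.

For AB, (4) gives $\gamma_j\sim1/\log j$. Hence $\sum_{j<M}|\gamma_j-\gamma_M|=o(M\gamma_M)$. Locally uniformly in $\zeta\in\mathbb C$,
$$\frac{P(1+\zeta/M)}{M\gamma_M}=\frac1M\sum_{j<M}\Big(1+\frac\zeta M\Big)^j+o(1)\longrightarrow\frac{e^\zeta-1}\zeta .$$
The zeros of the limit nearest to the origin are $\pm2\pi i$. Hurwitz's theorem gives $M/R\to2\pi$.

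For AM, $P(t)=1-\sum_{j=1}^Mg_jt^j$ has a unique positive zero $t_0$, and $t_0>1$. By the triangle inequality it has no zero in $|t|<t_0$. Hence $R=1/(t_0-1)$, and
$$\sum_{j=1}^Mg_j(t_0^j-1)=P(1)=\gamma_M\sim\frac1{\log M}. \tag{14}$$
Write $t_0^M=(\log M)^\alpha$, where $\alpha=\alpha(M)>0$. By (4), $g_j\sim1/(j\log^2j)$.

Convexity gives $t_0^j-1\le(j/M)t_0^M$. So the left side of (14) is $O((\log M)^{\alpha-2})$, and $\liminf\alpha\ge1$.

Next fix $\rho\in(0,1)$ and keep only the terms with $j\ge\rho M$ in (14). This gives $(\log M)^{\rho\alpha}-1=O(\log M)$, so $\limsup\alpha\le1/\rho$.

Therefore $\alpha\to1$, and $t_0-1\sim M^{-1}\log\log M$. ∎

## 7. Proof of Theorem 4

The error $e=\hat f-f$ satisfies $\sigma(S)e_n=\tau_n$ for $0\le n\le L-d$. Here $\tau$ is the truncation error, and $\|\tau\|_\infty\le Kh^p\|x^{(p+1)}\|_\infty$. Constants may change from line to line.

By Theorem 2, there are $\theta\in(0,1)$ and a factorization $\sigma=\sigma_-\sigma_+$ such that $\sigma_-$ has $d-\nu$ roots, all of modulus less than $\theta$, and $\sigma_+$ has $\nu$ roots, all of modulus greater than $1/\theta$.

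Every homogeneous solution is uniquely a sum $e^-+e^+$ with $\sigma_\pm(S)e^\pm=0$. The first $d-\nu$ values of $e^-$ and the last $\nu$ values of $e^+$ are free parameters, and for $0\le n\le L$,
$$|e^-_n|\le K\theta^n\max_{0\le i<d-\nu}|e^-_i|,\qquad |e^+_n|\le K\theta^{L-n}\max_{0\le i<\nu}|e^+_{L-i}|. \tag{15}$$
Empty maxima are zero.

**(a)** On the unit circle, $1/\sigma(r)=\sum_{j\in\mathbb Z}\ell_jr^j$ with $\sum_j|\ell_j|<\infty$. Extend $\tau$ by zero. Then $e^0_n=\sum_j\ell_j\tau_{n+j}$ is a particular solution, and $\|e^0\|_\infty\le K\|\tau\|_\infty$.

Consider the linear map sending the free parameters to the first $d-\nu$ and last $\nu$ values of $e^-+e^+$. By (15), it equals $I+O(\theta^L)$. For $N\ge N_0$ it is invertible, and its inverse has norm at most 2.

So the scheme has a unique solution, with error $e=e^0+e^-+e^+$, and the free parameters are bounded by $K(\eta+\|\tau\|_\infty)$. The estimate now follows from (15).

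**(b)** Here $\tau_n=\tau_0\zeta^n$, where $\zeta=e^h$ and $\tau_0=c_ph^p(1+O(h))$. Note that $1\le\zeta^n\le e^T$ for $0\le n\le L$, and that $\sigma_\pm(\zeta)\to\sigma_\pm(1)\ne0$.

Suppose first that $q<\nu$. Let $\phi=\sigma_-(S)e$, defined for $0\le n\le L-d+\nu$. At least the first $d-\nu+1$ values of $e$ vanish, so $\phi_0=0$. The sequence
$$\psi_n=\frac{\tau_0\zeta^n}{\sigma_+(\zeta)}-\phi_n$$
is annihilated by $\sigma_+(S)$ and satisfies $|\psi_0|\ge ch^p$. The second bound in (15), applied on this slightly shorter interval, gives $\max_n|\psi_n|\ge ch^p\theta^{-N}$. Since $\psi+\phi=O(h^p)$ and $\|\phi\|_\infty\le K\|e\|_\infty$, we obtain $\|e\|_\infty\ge ch^p\theta^{-N}$ for large $N$.

Now suppose that $q>\nu$. Let $\phi=\sigma_+(S)e$, defined for $0\le n\le L-\nu$. At least the last $\nu+1$ values of $e$ vanish, so $\phi_{L-\nu}=0$. The sequence $\psi_n=\tau_0\zeta^n/\sigma_-(\zeta)-\phi_n$ is annihilated by $\sigma_-(S)$ and satisfies $|\psi_{L-\nu}|\ge ch^p$. The first bound in (15) gives the same conclusion. ∎

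## References

1. Ia. V. Blagouchine, *Two series expansions for the logarithm of the gamma function involving Stirling numbers and containing only rational coefficients for certain arguments related to $\pi^{-1}$*, arXiv:1408.3902.
2. L. Brugnano and D. Trigiante, *Boundary value methods: the third way between linear multistep and Runge–Kutta methods*, Comput. Math. Appl. 36 (1998), 269–284.
3. Q. Du, Y. Gu, H. Yang and C. Zhou, *The discovery of dynamics via linear multistep methods and deep learning: error estimation*, SIAM J. Numer. Anal. 60 (2022); arXiv:2103.11488.
4. P. Erdős and P. Turán, *On the distribution of roots of polynomials*, Ann. of Math. 51 (1950), 105–119.
5. E. Hairer, S. P. Nørsett and G. Wanner, *Solving Ordinary Differential Equations I*, 2nd ed., Springer, 1993.
6. R. Keller and Q. Du, *Discovery of dynamics using linear multistep methods*, SIAM J. Numer. Anal. 59 (2021), 429–455; arXiv:1912.12728.
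7. N. Koblitz, *p-adic Numbers, p-adic Analysis, and Zeta-Functions*, 2nd ed., Springer, 1984.
8. Y. Liu and Y. Gu, *Kernel localization and whole-trajectory generalization for linear multistep methods in deep learning-based discovery of dynamical systems*, arXiv:2608.08435 (2026).
9. F. Qi, *An integral representation, complete monotonicity, and inequalities of Cauchy numbers of the second kind*, J. Number Theory 144 (2014), 244–255.
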